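\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\extd}{{\rm d}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Rm}{{\mathsf R}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[All semiquantisations of spherically symmetric spacetimes]{All semiclassical quantisations of generic spherically symmetric spacetimes and of the Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

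\begin{abstract}
We show that the existence of a quantum Levi-Civita connection at first order in the deformation parameter $\lambda$ is a single linear equation for the bivector $\omega$ that controls the quantisation. We solve it for a generic spherically symmetric metric without assuming that $\omega$ has any symmetry, that it obeys the Jacobi identity, or that the calculus comes from an auxiliary covariant derivative. The solutions form a 4-dimensional space. In each of them $t,r,\extd t,\extd r$ are central and the angular coordinates obey $[z^i,z^j]=\lambda(f_0+\vec f\cdot\vec z)\eps^{ij}{}_kz^k$, as for the Podle\'s spheres. The fuzzy sphere found by Fritz and Majid is the case $\vec f=0$. For the Schwarzschild metric, with any cosmological constant, the solution space is exactly 7-dimensional, while flat FLRW metrics have rotationally invariant solutions with a free function of $r$. In the generic case the calculus can be associative at order $\lambda^2$ only for the standard Podle\'s sphere, and this solution extends to an exact quantum geometry for every spherically symmetric metric.
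\end{abstract}

\maketitle

\section{Introduction}

If classical spacetime is the limit of a noncommutative geometry, then the metric and the commutation relations cannot be chosen independently. The Poisson-Riemannian geometry of Beggs and Majid \cite{BM17} expresses this at first order in a deformation parameter $\lambda$, as a system of equations for a metric $g$, a bivector $\omega$ and an auxiliary connection with torsion. Fritz and Majid \cite{FM} studied the system for spherically symmetric spacetimes. Their main result \cite[Thm.~4.1]{FM} is that, for a generic such metric, a rotationally invariant Poisson bracket must leave $t,r,\extd t,\extd r$ central and turn each sphere into a fuzzy sphere with a nonassociative calculus. The decisive step there is done by computer algebra, and genericity is described only informally.

Our first aim is to find \emph{all} quantisations of these spacetimes. We drop the rotational invariance of $\omega$, the Jacobi identity and the auxiliary connection, so that $\omega$ consists of six arbitrary functions of four variables. Theorem~\ref{main} shows that, for a metric which is generic in a precise sense, the only solutions are
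\[ \omega=(f_0+\vec f\cdot\vec z\,)\,\omega_S \]
with $f_0,\vec f$ constant, where $\omega_S$ is the usual Poisson bivector of the unit sphere $|\vec z|=1$. These are the brackets of the Podle\'s spheres \cite{Pod,Sheu}. Thus the metric alone forces the centrality of time and radius, and also the Jacobi identity. The rotationally invariant members are those of \cite{FM}, and for invariant $\omega$ we give the genericity condition explicitly (Proposition~\ref{inv}).

Our second aim, on which the first depends, is to simplify the general theory. The quantum Levi-Civita condition of \cite{BM17} looks nonlinear, as it contains products of $\omega$ with the curvature and contorsion of the auxiliary connection. We derive it afresh for an arbitrary first order calculus and find a \emph{linear} third order equation for $\omega$ alone (Theorem~\ref{lin}). Quantisations of a given metric can therefore be added, and can be decomposed into spherical harmonics.

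Our third aim is to treat the familiar metrics, which are not generic. For Schwarzschild and Schwarzschild--(anti-)de Sitter we again find every solution, with no symmetry assumed (Theorem~\ref{schw}). For flat FLRW metrics we find every rotationally invariant solution (Theorem~\ref{flrw}). These include $[x^i,x^j]=\lambda\eps^{ij}{}_kx^k$, so the uniqueness in \cite[Prop.~3.1]{FM} depends on the auxiliary connection. We also determine which of the generic and black hole solutions can be associative.

The closest earlier results are \cite{FM} and the rotationally invariant black hole in \cite{BM17}. Later work in this formalism has built exact models on a chosen angular algebra \cite{AM,Ma26}. Twists by Killing vectors are a known source of noncommutative black holes \cite{OS,AC}, and Much \cite{Much} selects Poisson tensors by an associativity condition. Hawkins \cite{Haw04,Haw07} introduced the description of deformed calculi that we use. He classified associative deformations of compact Riemannian surfaces, finding the flat torus and the standard Podle\'s sphere. We know of no earlier solution of the quantum Levi-Civita condition on these spacetimes with $\omega$ unrestricted.

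Section~2 derives the linear equation and separates it in harmonics. Section~3 treats invariant brackets and the FLRW model. Section~4 contains the two classification theorems, and Section~5 goes beyond first order.

\section{Formalism}

Except in Section~5 we work modulo $\lambda^2$. Classical tensors are real and smooth. The symbol $\nabla$ denotes the Levi-Civita connection of $g$, which is $\widehat\nabla$ in \cite{FM}. We use $g$ to identify vectors with 1-forms, and 2-tensors with endomorphisms by $(\mathsf FX)_\alpha=\mathsf F_{\alpha\beta}X^\beta$. We put $X\wedge Z=X\tens Z-Z\tens X$. For skew $\mathsf F,\mathsf G$ and an orthonormal frame $e_\alpha$,
\begin{equation}\label{skew}
[\mathsf F,X\wedge Z]=\mathsf FX\wedge Z+X\wedge \mathsf FZ,\qquad \mathsf Fe_\alpha\wedge \mathsf Ge^\alpha=[\mathsf G,\mathsf F].
\end{equation}
The curvature $\Rm_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$ is the skew endomorphism with entries $R_{\alpha\beta\mu\nu}$.

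\subsection{Poisson-Riemannian geometry without an auxiliary connection}

A \emph{first order calculus} is $\Omega(M)[\lambda]/(\lambda^2)$ with the usual $\extd$ and a product
\[ \xi\wedge_1\eta=\xi\wedge\eta+\tfrac\lambda2\{\xi,\eta\}.\]
The bracket is graded antisymmetric, is a derivation in each argument, and has $\extd$ as a derivation. We write $\bullet$ for products with functions and $\tens_1$ for the tensor product over the deformed function algebra. For functions $\phi,\psi$ and a 1-form $\eta$ we have
\[ \{\phi,\psi\}=\omega^{\mu\nu}\phi_{,\mu}\psi_{,\nu},\qquad \{\phi,\eta\}=D_\phi\eta=\phi_{,\mu}D^\mu\eta,\]
where $D$ is a contravariant connection obeying
\begin{equation}\label{compat} D_\phi\extd\psi-D_\psi\extd\phi=\extd\{\phi,\psi\}.\end{equation}
Conversely, any such $(\omega,D)$ determines the bracket, through $\{\extd x^\mu,\extd x^\nu\}=\extd(D^\mu\extd x^\nu)$ in a chart \cite[Sec.~2]{Haw07}. No Jacobi identity is needed at this order.

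As in \cite{BM17,BM20}, a \emph{quantum metric} is an element $g_1\in\Omega^1\tens_1\Omega^1$ that reduces to $g$, commutes with functions and obeys $\wedge_1g_1=0$. A \emph{quantum Levi-Civita connection} is a left connection $\nabla_1:\Omega^1\to\Omega^1\tens_1\Omega^1$ such that
\[ \nabla_1(\eta\bullet\phi)=(\nabla_1\eta)\bullet\phi+\sigma_1(\eta\tens_1\extd\phi)\]
for a bimodule map $\sigma_1$, and
\[ \wedge_1\nabla_1=\extd,\qquad \nabla_1g_1:=\big(\nabla_1\tens\id+(\sigma_1\tens\id)(\id\tens\nabla_1)\big)g_1=0.\]
We call $\omega$ \emph{admissible} for $g$ if some first order calculus with this bivector has a quantum metric and a quantum Levi-Civita connection. The solutions considered in \cite{BM17,FM} are admissible. They have $D^\mu=\omega^{\mu\nu}\nabla'_\nu$ for an auxiliary connection $\nabla'$.

The metric $g_1$ commutes with functions if and only if $Dg=0$. Write
\[ D^\mu\eta=\omega^{\mu\nu}\nabla_\nu\eta-A^\mu\eta,\qquad (A^\mu\eta)_\alpha=A^\mu{}_{\alpha\beta}\eta^\beta.\]
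Then $Dg=0$ says that each $A^\mu$ is skew, and \eqref{compat} becomes $A_{\mu\nu\alpha}-A_{\nu\mu\alpha}=\nabla_\alpha\omega_{\mu\nu}$. The unique solution is the known metric contravariant connection \cite{Bou,Haw04},
\begin{equation}\label{A}
A_{\mu\nu\alpha}=\tfrac12(\nabla_\alpha\omega_{\mu\nu}+\nabla_\nu\omega_{\alpha\mu}-\nabla_\mu\omega_{\nu\alpha}).
\end{equation}
So the calculus is fixed by $g$ and $\omega$. We define a 1-form and a 2-form, both linear in $\omega$, by
\begin{equation}\label{B}
V_\alpha=\nabla^\mu\omega_{\alpha\mu}=-A^\mu{}_{\alpha\mu},\qquad B=\tfrac12(\extd V-\omega^{\mu\nu}\Rm_{\mu\nu}).
\end{equation}

\begin{lemma}\label{Psi}
For 1-forms $\xi,\eta$ let
\[ \Psi(\xi,\eta)=\nabla_\mu\xi\tens D^\mu\eta+A^\mu\xi\tens\nabla_\mu\eta+\xi_\mu\,\extd x^\rho\tens(\omega^{\mu\nu}\Rm_{\rho\nu}-\nabla_\rho A^\mu)\eta.\]
Then $\{\xi,\eta\}=\wedge\Psi(\xi,\eta)$. Every left connection $\nabla_1$ that reduces to $\nabla$ is a bimodule connection, with $\sigma_1(\eta\tens_1\xi)=\xi\tens_1\eta-\lambda\Psi(\xi,\eta)$.
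\end{lemma}
\begin{proof}
Expanding, and using $\nabla_\rho\omega_{\mu\nu}+A_{\mu\rho\nu}=A_{\nu\rho\mu}$ for the first identity, gives
\begin{gather*}
\Psi(\extd\phi,\eta)=\nabla D_\phi\eta-D_\phi\nabla\eta,\\
\Psi(\phi\xi,\eta)=\phi\Psi(\xi,\eta)+\xi\tens D_\phi\eta,\qquad
\Psi(\xi,\phi\eta)=\phi\Psi(\xi,\eta)-D_\phi\xi\tens\eta.
\end{gather*}
The wedges of the first two are the rules $\{\extd\phi,\eta\}=\extd\{\phi,\eta\}-\{\phi,\extd\eta\}$ and $\{\phi\xi,\eta\}=\phi\{\xi,\eta\}+\xi\wedge\{\phi,\eta\}$, which determine the bracket. The last two say that $\sigma_1$ is well defined on $\tens_1$ and is a bimodule map. Finally, the left Leibniz rule gives
\[ \nabla_1(\eta\bullet\phi)-(\nabla_1\eta)\bullet\phi=\extd\phi\tens_1\eta+[\phi,\nabla_1\eta]-\nabla_1[\phi,\eta]=\extd\phi\tens_1\eta-\lambda\Psi(\extd\phi,\eta).\qedhere\]
\end{proof}

\subsection{The quantum Levi-Civita condition is linear}

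\begin{theorem}\label{lin}
On any pseudo-Riemannian manifold, a bivector $\omega$ is admissible if and only if
\begin{equation}\label{master}
\nabla_\mu B+[\Rm_{\mu\nu},A^\nu]=0.
\end{equation}
In that case the calculus is unique, $g_1$ is unique up to adding $\lambda$ times a symmetric tensor, and $\nabla_1$ is unique given $g_1$.
\end{theorem}
\begin{proof}
We use the calculus \eqref{A}. Any lift of $g$ is then central, and in a local orthonormal coframe it has the form $g_1=e_\alpha\tens_1e^\alpha+\lambda\mathsf k$. The condition $\wedge_1g_1=0$ reads $\wedge\mathsf k=-\frac12\{e_\alpha,e^\alpha\}$. Hence a quantum metric exists globally and has the stated freedom. The first Bianchi identity gives $\omega^{\mu\nu}R_{\alpha\mu\rho\nu}=-\frac12\omega^{\mu\nu}R_{\rho\alpha\mu\nu}$, so Lemma~\ref{Psi} yields
\begin{equation}\label{ee}
\{e_\alpha,e^\alpha\}=\omega^{\mu\nu}\nabla_\mu e_\alpha\wedge\nabla_\nu e^\alpha+2A^\mu e_\alpha\wedge\nabla_\mu e^\alpha+2B.
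\end{equation}

A quantum Levi-Civita connection must reduce to $\nabla$. Write $\nabla e^\alpha=\theta^\alpha{}_\beta\tens e^\beta$, where $\theta_{\alpha\beta}=-\theta_{\beta\alpha}$, and $\nabla_1e^\alpha=\theta^\alpha{}_\beta\tens_1e^\beta+\lambda\gamma^\alpha$. In $\nabla_1g_1$ the terms $\theta_{\alpha\beta}\tens_1(e^\alpha\tens_1e^\beta+e^\beta\tens_1e^\alpha)$ cancel, leaving
\begin{equation}\label{ng}
\nabla_1g_1=\lambda\big(\nabla\mathsf k-\Psi(\theta^\alpha{}_\beta,e_\alpha)\tens e^\beta+\gamma_{\alpha\rho\beta}\,e^\rho\tens(e^\alpha\tens e^\beta+e^\beta\tens e^\alpha)\big).
\end{equation}
The tensor $\gamma$ enters the torsion and \eqref{ng} exactly as a change of connection does classically. As observed in \cite{BM17}, there is therefore a unique $\gamma$ for which the torsion and the part of \eqref{ng} symmetric in the last two factors vanish. By uniqueness these local connections glue. It remains to compute $(\id\tens\wedge)\nabla_1g_1$, which does not involve $\gamma$.

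Fix a point $x$ and take the coframe parallel along geodesics from $x$. At $x$ we have $\theta=0$ and $\nabla_\rho\nabla_\mu e^\alpha=\frac12\Rm_{\rho\mu}e^\alpha$. By \eqref{ee} and \eqref{skew}, at $x$,
\[ \nabla_\rho(\wedge\mathsf k)=-\nabla_\rho B-\tfrac12A^\mu e_\alpha\wedge\Rm_{\rho\mu}e^\alpha=-\nabla_\rho B-\tfrac12[\Rm_{\rho\mu},A^\mu].\]
Only the first term of $\Psi$ survives in \eqref{ng} at $x$, and
\[ -\Psi(\theta^\alpha{}_\beta,e_\alpha)\tens e^\beta=\nabla_\mu\theta^\alpha{}_\beta\tens A^\mu e_\alpha\tens e^\beta=-\tfrac12\extd x^\rho\tens A^\mu e_\alpha\tens\Rm_{\rho\mu}e^\alpha.\]
Adding the two contributions gives
\[ (\id\tens\wedge)\nabla_1g_1=-\lambda\,\extd x^\rho\tens(\nabla_\rho B+[\Rm_{\rho\mu},A^\mu]).\qedhere\]
\end{proof}

\begin{corollary}\label{kill}
The admissible bivectors form a vector space, which contains $X\wedge Z$ for all Killing vectors $X,Z$.
\end{corollary}
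\begin{proof}
Equation \eqref{master} is linear. For $\omega=X\wedge Z$, uniqueness shows that $D^\mu=X^\mu\mathcal L_Z-Z^\mu\mathcal L_X$ in terms of Lie derivatives. Thus $A^\mu=X^\mu\mathsf z-Z^\mu\mathsf x$, where $\mathsf x_{\alpha\beta}=\nabla_\beta X_\alpha$ and $\mathsf z_{\alpha\beta}=\nabla_\beta Z_\alpha$. The Killing identity $\nabla_\mu\mathsf x=\Rm_{\mu\nu}X^\nu$, applied to $V=\mathsf xZ-\mathsf zX$, gives $\frac12\extd V=\Rm(X,Z)-[\mathsf x,\mathsf z]$. So $B=-[\mathsf x,\mathsf z]$, and the same identity gives $\nabla_\mu B=-[\Rm_{\mu\nu},A^\nu]$.
\end{proof}

The second statement is what one expects from the twists in \cite{OS,AC}. As another check, take $\omega$ to be $p$ times the unit area form of a surface with Gauss curvature $K$. Then \eqref{master} says that $Kp+\frac12\square p$ is constant. This holds for the bicrossproduct model of \cite[Sec.~2.3]{FM}, where $p\propto r^2$, $K=-2/r^2$ and $\square r^2=6$.

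\subsection{Separation in spherical harmonics}

Let $M=N\times S^2$, with $N$ a connected oriented Lorentzian surface, and let
\[ g=g_N+c^2\extd\Omega^2 \]
for a positive function $c$ on $N$. We use orthonormal indices $l,m,n$ on $N$ and $i,j,k$ on the spheres. Let $E$ and $J$ be the unit area forms of $N$ and of the sphere of radius $c$. Then $E^2=1$ on $TN$, and as a bivector $c^2J=\omega_S$. On $N$,
\begin{equation}\label{E} X\wedge EX'=-\ip X{X'}E,\qquad \extd(EX)=-(\dv X)E.\end{equation}
Let $K$ be the Gauss curvature of $N$ and put
\begin{gather*}
u=\frac{\extd c}c,\qquad h=\frac{\nabla\extd c}c,\qquad L=\frac{1-\ip{\extd c}{\extd c}}{c^2},\\
T=h+Lg_N,\qquad \tau=\tfrac12\tr T,\qquad\kappa=K-L.
\end{gather*}
Then $\extd L=-2Tu$. For $X,X'$ tangent to $N$ and $Z,Z'$ tangent to the spheres,
\[ \Rm(X,X')=KX\wedge X',\qquad \Rm(X,Z)=-hX\wedge Z,\qquad \Rm(Z,Z')=LZ\wedge Z'.\]

We use the harmonics familiar from perturbation theory \cite{GS}. Let $Y$ be a spherical harmonic of degree $\ell$, and let $\Lambda=\ell(\ell+1)$. A \emph{mode} is a bivector
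\[ \omega=pYE+c^2fYJ+w\wedge y,\]
with functions $p,f$ and a vector field $w$ on $N$. An \emph{even} mode has $y=c\,\extd Y$ and $f=0$. An \emph{odd} mode has $y=cJ\extd Y$ and $p=0$. If $\ell=0$ we put $w=0$. The projections onto modes are integrals over the isometry group $O(3)$, so they commute with the operator in \eqref{master}. Since harmonic expansions converge with all derivatives, a bivector is admissible if and only if all its modes are.

For a mode we write
\[ \tilde B:=B+L\omega=PYE+QYJ+W\wedge y,\]
where $Q=0$ in the even case and $P=0$ in the odd case. We also define, on $N$,
\begin{gather*}
\Sigma=\Sym\nabla w,\qquad \vartheta=\dv w,\qquad \Theta=\frac pcE+u\wedge w,\\
\chi=\ip uw-cf,\qquad v=-\vartheta-\chi.
\end{gather*}
In the even case let $U=2pEu-\Lambda w/c$ and $\CV=E\extd p+U$. In the odd case let $U=\CV=0$. The derivative index of $\nabla W$ is written first.

\begin{lemma}\label{modes}
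A mode with $\ell\ge1$ is admissible if and only if there are $P,Q,W$, with $W=0$ when $\ell\ge2$, such that
\begin{gather}
[T,\Sigma]=\tau\Theta-\frac PcE-u\wedge W,\label{s1}\\
\tr(T\Sigma)=\frac Qc-\ip uW-Lv,\label{s2}\\
\nabla W+2Tu\tens w+Lv\,g_N+\kappa(\Sigma+\tfrac12\Theta-\vartheta g_N)+\tfrac12T(\Theta-\extd w)+\chi T=0,\label{s3}\\
2c(W-Tw)=\extd(cv)-\CV.\label{s4}
\end{gather}
In addition, an even mode must obey
\begin{gather}
Eh\,\extd p=\frac\Lambda{2c}W-PEu+LU,\label{e1}\\
\extd P=LE\CV-TEU-2pTu,\label{e2}\\
(P+\kappa p)E=\tfrac12\extd\CV,\label{e3}
\end{gather}
and an odd mode must obey
\begin{equation}\label{o}
\extd Q=c^2T\extd f,\qquad 2cQ=\Lambda v.
\end{equation}
For $\ell=0$ the conditions are \eqref{e1}--\eqref{o} alone, with $w=W=0$.
\end{lemma}
\begin{proof}
By \eqref{skew} and \eqref{A}, $[e_\mu\wedge e_\nu,A^\nu]=\nabla_\mu\omega+e_\mu\wedge V$. Subtracting $Le_\mu\wedge e_\nu$ from the curvature therefore turns \eqref{master} and \eqref{B} into
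\begin{gather}
\nabla_\mu\tilde B-L_{,\mu}\omega+L\,e_\mu\wedge V+C_\mu=0,\label{sh1}\\
\tilde B=\tfrac12\extd V-\kappa pYE+Tw\wedge y,\label{sh2}
\end{gather}
where $C_k=[Te_m\wedge e_k,A^m]$ and $C_l=\kappa[e_l\wedge e_m,A^m]-[Te_l\wedge e_k,A^k]$.

Derivatives along $N$ kill $E,J,y$. Along the spheres, $\nabla_k=\nabla^S_k+e_k\wedge u$, where $\nabla^S$ is the intrinsic derivative. The tensor $\nabla^Sy$ has trace $-\Lambda Y/c$ and no skew part in the even case. It has no trace and skew part $\Lambda YJ/2c$ in the odd case. Its symmetric trace-free part is nonzero exactly when $\ell\ge2$. We obtain
\begin{gather*}
\nabla_k\omega_{mn}=\Theta_{mn}y_k,\qquad \nabla_k\omega_{ij}=\chi(e_k\wedge y)_{ij},\\
\nabla_k\omega_{mi}=w_m\nabla^S_ky_i+Y\big(c^2fu_mJ_{ik}+p(Eu)_m\delta_{ik}\big).
\end{gather*}
The same formulae hold for $\tilde B$, with $(p,c^2f,w)$ replaced by $(P,Q,W)$. Put $G=c^2\extd f+\Lambda w/c$ in the odd case and $G=0$ in the even case. Then \eqref{A} gives $V=Y\CV+vy$ and
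\begin{gather*}
A_{lmn}=-Yp_{,l}E_{mn},\qquad A_{mni}=(\tfrac12\Theta-\Sigma)_{mn}y_i,\qquad A_{mik}=-\tfrac12YG_mJ_{ik},\\
A_{imn}=\tfrac12(\extd w-\Theta)_{mn}y_i,\qquad A_{ijm}-A_{jim}=Y(c^2f)_{,m}J_{ij},\qquad A^ke_k=\chi y-YU.
\end{gather*}
We insert these using \eqref{skew}, \eqref{E} and the two-dimensional identity $T\Theta+\Theta T=2\tau\Theta$, and find
\begin{align*}
(C_k)_{mn}&=([T,\Sigma]-\tau\Theta)_{mn}y_k,& (C_k)_{ij}&=\tr(T\Sigma)(e_k\wedge y)_{ij},\\
(C_l)_{mn}&=Y(TEU)_lE_{mn},& (C_l)_{ij}&=-Y\big(T\extd(c^2f)\big)_lJ_{ij},
\end{align*}
\begin{align*}
(C_k)_{mi}&=Y(ET\extd p)_m\delta_{ik}+\tfrac12Y(TG)_mJ_{ik},\\
(C_l)_{mi}&=\big(\kappa(\Sigma+\tfrac12\Theta-\vartheta g_N)+\tfrac12T(\Theta-\extd w)+\chi T\big)_{lm}y_i.
\end{align*}
The components $(k;mn)$, $(k;ij)$, $(l;mi)$, $(l;mn)$, $(l;ij)$ of \eqref{sh1} are now \eqref{s1}, \eqref{s2}, \eqref{s3}, \eqref{e2} and the first of \eqref{o}. The components $mi$, $mn$, $ij$ of \eqref{sh2} are \eqref{s4}, \eqref{e3} and the second of \eqref{o}.

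There remains the component $(k;mi)$ of \eqref{sh1}. Its symmetric trace-free part in $i,k$ gives $W=0$ for $\ell\ge2$, and its trace is \eqref{e1}. Its skew part, in the odd case, is $TG+2Qu=\Lambda W/c$, which follows from \eqref{s4} and \eqref{o}. For $\ell=0$ the equations multiplying $y$ are absent.
\end{proof}

\section{Invariant brackets and the semiquantum FLRW model}

The rotationally invariant bivectors are $\omega=pE+f\omega_S$, with $p,f$ functions on $N$.

\begin{proposition}\label{inv}
For any spherically symmetric metric, $pE+f\omega_S$ is admissible if and only if $T\extd f=0$ and there is a function $\zeta$ with
\begin{equation}\label{rad}
h\,\extd p=\zeta u,\qquad \extd\zeta=L(\extd p-2pu),\qquad \zeta=(K+L)p+\tfrac12\dv(\extd p+2pu).
\end{equation}
In particular, $\omega_S$ is always admissible. Put $\mathsf m=2\det h/\tr h$. Suppose that, on a dense subset of $N$, each of
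\begin{equation}\label{gen0}
\det T,\quad \det h,\quad \tr h,\quad u\wedge hu,\quad \Upsilon:=\extd\mathsf m+2\mathsf mu+\frac{2(L-\mathsf m)}{\tr h}hu
\end{equation}
is nonzero. Then the constant multiples of $\omega_S$ are the only invariant admissible bivectors.
\end{proposition}
\begin{proof}
The first part is the case $\ell=0$ of Lemma~\ref{modes}, with $\zeta=2Lp-P$. For the second part, $\det T\ne0$ gives $\extd f=0$. Applying $\extd$ to the middle equation of \eqref{rad} gives $hu\wedge(\extd p-2pu)=0$. The first equation and the Cayley--Hamilton identity give $\extd p=\zeta((\tr h)u-hu)/\det h$. As $u\wedge hu\neq0$, it follows that $\zeta=\mathsf mp$ and $\extd p=2p(u-hu/\tr h)$. The middle equation then becomes $p\Upsilon=0$.
\end{proof}

This is \cite[Thm.~4.1]{FM} with an explicit genericity condition and with fewer assumptions. Some condition is needed. In constant curvature we have $T=0$ and $K=L$, so $p=c$, $\zeta=-Lc$ solves \eqref{rad}. Minkowski and de Sitter space thus admit the symplectic bracket $cE+\omega_S$, for which $t$ is not central.

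\begin{theorem}\label{flrw}
Let $g=-\extd t^2+a(t)^2(\extd r^2+r^2\extd\Omega^2)$ and $H=\dot a/a$. Suppose that $\dot H\ne0$ for a dense set of times. Then the invariant admissible bivectors are exactly $f(r)\omega_S$, with $f$ an arbitrary smooth function.
\end{theorem}
\begin{proof}
Here $c=ar$, $L=H^2$ and $K=\dot H+H^2$, while $h\,\extd t=-K\extd t$ and $h\,\extd r=-L\extd r$. So $T\extd f=0$ means $\dot f=0$.

To show that $p=0$ we work at times with $H\dot H\ne0$, which are dense. The $r$-components of \eqref{rad} give $\zeta=-Lrp'$ and $r^2p''+2rp'-2p=0$. Hence $p$ is a sum of terms $\gamma(t)c^s$ with $s=1,-2$. Each term solves \eqref{rad} separately, by homogeneity in $r$. The $t$-components give
\[ K\dot\gamma=-sH\dot H\gamma,\qquad (s+1)H^2\dot\gamma=-2sH\dot H\gamma.\]
Where $\gamma\ne0$ this forces $2K=(s+1)H^2$. For $s=1$ that means $\dot H=0$, which is excluded. For $s=-2$ it gives $\dot H=-\frac32H^2$ and $\dot\gamma=6H\gamma$. The last of \eqref{rad} reads $\ddot\gamma-H\dot\gamma=2\dot H\gamma$, that is, $21H^2=-3H^2$. This is also excluded.
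\end{proof}

The choice $f=1/r$ gives $[x^i,x^j]=\lambda\eps^{ij}{}_kx^k$ for the comoving coordinates $x^i=rz^i$. Nonconstant $f$ does not appear in \cite{FM} for the following reason. The function $r$ Poisson-commutes with everything, yet $D_r=\frac12c^2\ip{\extd r}{\extd f}J$ is not zero. So $D$ is not of the form $\omega^{\mu\nu}\nabla'_\nu$.

\section{Semiquantisation of spherically symmetric metrics}

\subsection{The generic case with arbitrary bivector}

Let $N\subset\R^2$ be open and connected. As in \cite{FM} we take
\begin{equation}\label{abc} g=-a^2\extd t^2+b^2\extd r^2+c^2\extd\Omega^2,\end{equation}
where $\mathsf g=(a,b,c)$ is a triple of positive functions of $(t,r)$. The jet $j^k\mathsf g$ is the list of partial derivatives of order at most $k$ at a point, and $\mathcal J^k$ is the space of such lists. The next lemma is a dimension count of the usual transversality type.

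\begin{lemma}\label{count}
Let $\mathcal F$ and $\mathcal C$ be rational maps on $\mathcal J^k\times\R^d$ with values in $\R^d$ and $\R$ respectively. There is a nonzero polynomial $\Pi$ on $\mathcal J^{k+d}$ with the following property. Suppose that
\[ \del_r\Phi=\mathcal F(j^k\mathsf g,\Phi),\qquad \mathcal C(j^k\mathsf g,\Phi)=0\]
on an open set where the denominators do not vanish. Then, at each point of this set where $\Pi(j^{k+d}\mathsf g)\ne0$, the derivatives of $\mathcal C$ with respect to all jet coordinates of order exactly $k$ vanish at $(j^k\mathsf g,\Phi)$.
\end{lemma}
\begin{proof}
Let $\mathcal C_j$ be the $j$-th total $r$-derivative of $\mathcal C$, with $\del_r\Phi$ replaced by $\mathcal F$ at each step. It is a rational function on $\mathcal J^{k+j}\times\R^d$. For $|I|=k$, its derivative with respect to the coordinate $\del_r^j\del^I\mathsf g$ equals the derivative of $\mathcal C$ with respect to $\del^I\mathsf g$.

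On the open set where one of these derivatives is nonzero, the differentials of $\mathcal C_0,\dots,\mathcal C_d$ are therefore in triangular form, and so are independent. Their common zeros in that set form a semialgebraic submanifold of $\mathcal J^{k+d}\times\R^d$ of codimension $d+1$. Its projection to $\mathcal J^{k+d}$ is semialgebraic of positive codimension, so it lies in the zero set of a nonzero polynomial \cite[Sec.~2.8]{BCR}. Along a solution all the $\mathcal C_j$ vanish, and the claim follows.
\end{proof}

\begin{theorem}\label{main}
There is a fixed nonzero polynomial $\Pi$ in finitely many derivatives of $(a,b,c)$ with the following property. If $\Pi\neq0$ on a dense subset of $N$, then the admissible bivectors of the metric \eqref{abc} are exactly
\begin{equation}\label{pod}
\omega=(f_0+\vec f\cdot\vec z\,)\,\omega_S,\qquad f_0\in\R,\quad\vec f\in\R^3.
\end{equation}
All of these are Poisson. The elements $t,r,\extd t,\extd r$ are central, and
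\[ [z^i,z^j]=\lambda(f_0+\vec f\cdot\vec z\,)\eps^{ij}{}_kz^k.\]
The hypothesis holds for a residual set of $(a,b,c)$ in the $C^\infty$ topology. For analytic $(a,b,c)$ it holds as soon as $\Pi\ne0$ at one point.
\end{theorem}
\begin{proof}
Let $X_i$ be the rotation Killing vectors. Then $X_1\wedge X_2=z^3\omega_S$, and cyclically. So \eqref{pod} is admissible for every metric, by Corollary~\ref{kill} and Proposition~\ref{inv}. It is Poisson because it is a bivector on $S^2$. Take the metric contravariant connection of the unit sphere, extended so that all forms on $N$ are central. It obeys \eqref{compat} and preserves $g$, so it equals $D$. This proves the centrality statement. For the last two assertions, note that $\Pi\ne0$ at a given point is an open dense condition on $\mathsf g$, and intersect over a countable dense set of points. In the analytic case use the identity theorem.

It remains to construct $\Pi$ and exclude other solutions. Write $T^\circ=T-\tau g_N$ and $\Sigma^\circ=\Sigma-\frac12\vartheta g_N$. As factors of $\Pi$ we take the numerators of $\det T^\circ$ and of the quantities \eqref{gen0}, using one component of $\Upsilon$. None of these vanishes identically on jets. Indeed $h$ can be prescribed freely at a point, and $\extd\mathsf m$ is the only term of $\Upsilon$ containing third derivatives. Finitely many further factors will come from Lemma~\ref{count}. We work on the dense open set where $\Pi\ne0$, and the conclusions extend to $N$ by continuity. Proposition~\ref{inv} deals with $\ell=0$, so consider an admissible mode with $\ell\ge1$.

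\emph{(i) A closed system.} Let $\Phi=(w,W,v,p,P,f,Q,\Lambda)$, omitting the entries that vanish by parity, and write $\extd w=\varepsilon E$. We treat $\Lambda$ as an unknown with $\extd\Lambda=0$, which makes $\Pi$ independent of $\ell$. We say that a quantity has \emph{order $k$} if it is a fixed rational function of $j^k\mathsf g$, $\Phi$ and $\varepsilon$, regular where $\Pi\neq0$. Thus $u,L,\Theta,\chi$ and $\vartheta=-v-\chi$ have order 1, and $T,h,K$ have order 2. None of these involves $\varepsilon$.

In two dimensions $2T^\circ\Sigma^\circ=\tr(T^\circ\Sigma^\circ)+[T,\Sigma]$, where scalars denote multiples of the identity. Hence \eqref{s1} and \eqref{s2} combine as
\begin{equation}\label{TS}
2T^\circ\Sigma^\circ=\tau(\Theta-\vartheta)+\mathcal Z,\qquad \mathcal Z=\frac Qc-\ip uW-Lv-\frac PcE-u\wedge W.
\end{equation}
Here $\mathcal Z$ has order 1. Since $T^\circ$ is invertible, $\Sigma$ has order 2 and does not involve $\varepsilon$.

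All first derivatives of $\Phi$ now have order 2. For $w$ use $\nabla w=\Sigma+\frac12\varepsilon E$, and for $W$ use \eqref{s3}. For $p$ and $P$ use \eqref{e1} and \eqref{e2}, with $\det h\ne0$. For $v$ use \eqref{s4}. For $Q$ and $f$ use \eqref{o}, with $\det T\neq0$. The Ricci identity gives
\begin{equation}\label{deps}
\nabla_l(\extd w)_{mn}=2(\nabla_m\Sigma_{nl}-\nabla_n\Sigma_{ml})+\text{terms linear in }Kw,
\end{equation}
so $\extd\varepsilon$ has order 3. Thus $(\Phi,\varepsilon)$ obeys a system to which Lemma~\ref{count} applies.

\emph{(ii) $\Sigma^\circ=0$.} The formula for the variation of scalar curvature \cite[Thm.~1.174]{Besse}, applied to $\mathcal L_wg_N=2\Sigma$, gives
\begin{equation}\label{SV}
\mathcal C:=\nabla^m\nabla^n\Sigma_{mn}-\square\vartheta-K\vartheta-w(K)=0.
\end{equation}
This constraint has order 4. Second derivatives of $\Phi$ have order 3. Therefore fourth derivatives of $\mathsf g$ enter only when both derivatives in the first term fall on the explicit $T$ in the solution $\Sigma^\circ$ of \eqref{TS}.

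Let $\mathsf n$ be a nonzero null covector. Vary the fourth derivatives of $c$ by $c\,\mathsf n^{\tens4}$, keeping everything else fixed. Then $\nabla_m\nabla_nT$ varies by $\mathsf n_m\mathsf n_n\,\mathsf n\tens\mathsf n$, which is trace-free in the last two factors. By \eqref{TS}, $\nabla_m\nabla_n\Sigma$ varies by $-\mathsf n_m\mathsf n_n(T^\circ)^{-1}(\mathsf n\tens\mathsf n)\Sigma^\circ$. As $(T^\circ)^{-1}=-T^\circ/\det T^\circ$, the variation of $\mathcal C$ is
\[ \frac{T^\circ(\mathsf n,\mathsf n)\,\Sigma^\circ(\mathsf n,\mathsf n)}{\det T^\circ}.\]
Lemma~\ref{count} supplies a factor of $\Pi$ that forces this to vanish. Now $\det T^\circ$ is a nonzero multiple of the product of the values $T^\circ(\mathsf n,\mathsf n)$ on the two null directions, so neither value is zero. Hence $\Sigma^\circ$ vanishes on both null directions, and $\Sigma^\circ=0$.

\emph{(iii) $\Theta=\vartheta=0$.} Now $\Sigma=\frac12\vartheta g_N$ has order 1. By \eqref{deps}, the system for $(\Phi,\varepsilon)$ closes at order 2. Equation \eqref{TS} has become the constraint $\tau(\Theta-\vartheta)+\mathcal Z=0$, of order 2. Its derivative with respect to $c_{,rr}$ is $(\Theta-\vartheta)/(2b^2c)$. Apply Lemma~\ref{count} to the coefficients of the identity and of $E$. This gives $\vartheta=0$ and $\Theta=0$.

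\emph{(iv) $w=0$.} Now $\Sigma=0$, and \eqref{SV} reduces to the constraint $w(K)=0$, of order 3. Its derivatives with respect to $a_{,rrt}$ and $a_{,rrr}$ are $-w^t/(ab^2)$ and $-w^r/(ab^2)$. A further application of Lemma~\ref{count} gives $w=0$.

\emph{(v) The remaining modes.} From $\Theta=w=0$ we get $p=0$, so the even modes vanish. For an odd mode we have $v=cf$, and \eqref{o} and \eqref{s4} give
\[ Q=\tfrac12\Lambda f,\qquad W=f\extd c+\tfrac c2\extd f,\qquad c^2T\extd f=\tfrac12\Lambda\,\extd f.\]
Equation \eqref{s1} says that $u\wedge\extd f=0$. If $\extd f\ne0$ at some point, then $u$ is an eigenvector of $T$ there, contrary to $u\wedge hu\ne0$. So $f$ is constant. For $\ell\ge2$ the condition $W=0$ forces $f=0$. For $\ell=1$ we obtain the terms $\vec f\cdot\vec z$ in \eqref{pod}.
\end{proof}

\subsection{Schwarzschild metric}

By Corollary~\ref{kill}, a static metric has the further solutions $\del_t\wedge X_i$. For the black hole there are no others.

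\begin{theorem}\label{schw}
Let $F=1-r_S/r-\varrho r^2$, with $r_S\ne0$ and $\varrho\in\R$. Consider
\[ g=-F\extd t^2+F^{-1}\extd r^2+r^2\extd\Omega^2\]
for $t\in\R$ and $r>0$ in any open interval on which $F\neq0$. The admissible bivectors are exactly
\begin{equation}\label{seven}
\omega=(f_0+\vec f\cdot\vec z\,)\,\omega_S+\del_t\wedge n^iX_i,\qquad f_0\in\R,\quad\vec f,\vec n\in\R^3.
\end{equation}
Such a bivector is Poisson if and only if $\vec n\times\vec f=0$.
\end{theorem}
\begin{proof}
These bivectors are admissible by Corollary~\ref{kill} and Proposition~\ref{inv}. The Schouten bracket $[\omega,\omega]$ is a nonzero multiple of $n^iX_i(\vec f\cdot\vec z)\,\del_t\wedge\omega_S$, which gives the last statement. For the converse, note that $c=r$, $\kappa=0$, $h=h_0g_N$ and $T=\tau g_N$, where
\[ L=K=\frac{r_S}{r^3}+\varrho,\qquad h_0=\frac{F'}{2r},\qquad \tau=L+h_0=\frac{3r_S}{2r^3}.\]
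Also $F=1-Lr^2$ and $F''=-2L$. The function $h_0$ has at most one zero, so by continuity it may be cancelled from equations.

\emph{(i) $\ell=0$.} By Proposition~\ref{inv}, $f$ is constant, $p=p(r)$ and $\zeta=\frac12F'p'$. Put $\gamma=p'+2p/r$. The second and third equations of \eqref{rad} become
\[ F'\gamma'=4\tau(p'-p/r),\qquad F\gamma'=-4\tau p.\]
Eliminating $\gamma'$ gives $p=Cr/F$ for a constant $C$. The equation $F\gamma'=-4\tau p$ is then an identity of rational functions. As $r\to0$ its two sides are asymptotic to $4C/r$ and $6C/r$, so $C=0$.

\emph{(ii) $\ell\ge2$.} Since $W=0$, equation \eqref{s3} reads
\[ 2\tau u\tens w+(Lv+\tau\chi)g_N+\tfrac12\tau(\Theta-\extd w)=0.\]
Evaluating on $(\mathsf n,\mathsf n)$ with $\mathsf n$ null gives $\ip u{\mathsf n}\ip w{\mathsf n}=0$. As $u$ is not null, $w=0$. The skew part then gives $p=0$, and the trace gives $h_0f=0$.

\emph{(iii) The equations for $\ell=1$.} Put $w=r\xi$ and $s=W-\tau w$. Then $\chi=\xi(r)-rf$ and $v=rf-r\dv\xi-2\xi(r)$. Equation \eqref{s3} becomes
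\begin{equation}\label{k0}
\nabla s+\tau r\Sym\nabla\xi+\frac{\tau p}{2r}E+(Lv+\tau\chi)g_N=0.
\end{equation}
Its skew part and trace are
\begin{equation}\label{k1}
\extd s=-\frac{\tau p}rE,\qquad \dv s=\tau rf+(\tau-2L)v.
\end{equation}
Equations \eqref{s1}, \eqref{s2} and \eqref{s4} become
\begin{equation}\label{k2}
\ip{\extd r}{Es}=P-\tau p,\qquad \ip{\extd r}s=Q+rh_0v-\tau r^2f,\qquad 2rs=\extd(rv)-\CV.
\end{equation}

\emph{(iv) Odd modes with $\ell=1$.} Here $v=rQ$ and $s=Q\extd r+\frac r2\extd Q$. The first of \eqref{k2} gives $Q=Q(r)$. By \eqref{o}, $f=f(r)$ and $Q'=\tau r^2f'$. Put $e=Q-f$. The second of \eqref{k2} gives $FQ'=2\tau re$, and hence
\[ rFe'=2(\tau r^2-1)e.\]
Now $\dv s=(FQ+\tau r^2e)'$, and \eqref{k1} reduces to $re'+2e=0$. Together these equations give $0=(\tau r^2-1+F)e=r^2h_0e$. So $e=0$ and $f=Q$ is constant.

Subtracting a solution of the form \eqref{pod}, we may assume $f=Q=0$. Then $s=v=0$, and \eqref{k0} says that $\xi$ is a Killing vector of $r^2g_N$. That metric has Gauss curvature
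\[ r^{-2}(K-\dv u)=r^{-4}-r_Sr^{-5}+2\varrho r^{-2},\]
which is a nonconstant rational function of $r$. Hence $\xi(r)=0$, and the Killing equation makes $\xi$ a constant multiple of $\del_t$. This gives the last term of \eqref{seven}.

\emph{(v) Even modes with $\ell=1$.} Here $f=Q=0$. Since $EU=E\CV-\extd p$, equation \eqref{e2} reads
\[ \extd(P-\tau p)=\tau pu-h_0E\CV.\]
We have $\nabla\extd r=\frac12F'g_N$, and $E$ anticommutes with symmetric trace-free endomorphisms. So any 1-form $s$ on $N$ obeys
\[ \extd\ip{\extd r}s-E\,\extd\ip{\extd r}{Es}=\big(\nabla s+E(\nabla s)E\big)\extd r=(\dv s+\extd s)\,\extd r,\]
where $\extd s$ acts as an endomorphism. Substituting \eqref{k1} and \eqref{k2} gives
\[ -Lv\,\extd r+rh_0\extd v-\tau pEu+h_0\CV=(\tau-2L)v\,\extd r-\tau pEu.\]
Hence $\CV=v\,\extd r-r\,\extd v$. Then $s=\extd v$ by \eqref{k2}, and $p=0$ by \eqref{k1}.

The second of \eqref{k2} is now $Fv'=\frac12F'v$, so $v=\gamma(t)\sqrt{|F|}$. The second of \eqref{k1} becomes
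\[ \ddot\gamma=h_0\Big(\frac{3r_S}{2r}-1\Big)\gamma.\]
The coefficient is not constant in $r$, so $\gamma=0$. Thus $\CV=0$. Since $p=0$, this means $w=0$.
\end{proof}

\section{Associativity and the $q$-sphere}

The calculus can be associative at order $\lambda^2$ only if $\omega$ is Poisson and the curvature $[D_\phi,D_\psi]-D_{\{\phi,\psi\}}$ vanishes \cite{Haw04,BM06}. This fails for the fuzzy sphere, but not for all of our solutions.

\begin{proposition}\label{flat}
For the bivectors \eqref{pod}, and for the Poisson bivectors \eqref{seven}, the connection $D$ is flat if and only if $f_0^2=|\vec f|^2$.
\end{proposition}
\begin{proof}
Let $\varphi=f_0+\vec f\cdot\vec z$. For \eqref{pod} it suffices to compute on the unit sphere, where \eqref{A} gives $A^i=-\varphi^{,i}J$. Where $\varphi\ne0$ we have $D^i=\omega^{ij}(\nabla_j+\theta_jJ)$, with $\theta=-J\extd\ln|\varphi|$. The curvature of $D$ on an oriented orthonormal pair is therefore $J$ times
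\[ \varphi^2(1+\Delta\ln|\varphi|)=\varphi^2+\varphi\Delta\varphi-|\extd\varphi|^2=f_0^2-|\vec f|^2.\]
Here we used $\Delta(\vec f\cdot\vec z)=-2\vec f\cdot\vec z$ and $|\extd\varphi|^2=|\vec f|^2-(\vec f\cdot\vec z)^2$.

For \eqref{seven}, put $X=n^iX_i$. The curvature is a tensor, so we may test it on $\extd t,\extd r$ and on forms pulled back from $S^2$. On these, $D_t=\mathcal L_X$ and $D_r=0$, while $D_\phi$ is unchanged for functions $\phi$ on $S^2$. In the Poisson case $X$ preserves $\varphi$, so $[D_t,D_\phi]=D_{X\phi}=D_{\{t,\phi\}}$. There is thus no new curvature.
\end{proof}

Up to scale and rotation, a generic spherically symmetric spacetime therefore has just one candidate for a nontrivial associative quantisation, namely $\omega=(1-z^3)\omega_S$. This is the bracket of the standard Podle\'s sphere $\C_q[S^2]$, as in Hawkins' result for surfaces \cite{Haw07}. We now check that the candidate exists to all orders.

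We use the following facts from \cite{Ma05}. The algebra $\C_q[SL_2]$ is strongly $\mathbb Z$-graded, with degree zero part $\C_q[S^2]$. The 1-forms on $\C_q[S^2]$ are spanned by $xe^\pm$ with $x$ of degree $|x|=\mp2$. The relations include $e^\pm x=q^{|x|}xe^\pm$ and $q^2e^+\wedge e^-+e^-\wedge e^+=0$. The round quantum metric $g_S$ is a multiple of $q^2e^+\tens e^-+e^-\tens e^+$. There is a torsion free connection $\nabla_S(xe^\pm)=\extd_{\rm h}x\tens e^\pm$, where $\extd_{\rm h}$ is the horizontal part of $\extd$. It is a bimodule connection with $\nabla_Sg_S=0$ \cite{BM20,Mat}.

The Leibniz rule for $\extd_{\rm h}$ shows that its braiding is $\sigma_S(xe^\pm\tens\eta)=x\eta\tens e^\pm$. Moving coefficients to the left gives
\[ \sigma_S(e^\pm\tens e^\mp)=q^{\mp2}e^\mp\tens e^\pm,\qquad\text{and hence}\qquad \sigma_S(g_S)=g_S.\]

The construction below is of the kind developed in \cite{AM,Ma26} for adjoining central coordinates to a quantum geometry. We verify it directly.

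\begin{proposition}\label{exact}
For any $(N,g_N)$ and $c$, take the graded tensor product of $\Omega(N)$ and $\Omega(\C_q[S^2])$, with quantum metric $g_q=g_N+c^2g_S$. For $\alpha\in\Omega^1(N)$ and $\eta\in\Omega^1(\C_q[S^2])$, set
\[ \nabla_q\alpha=\nabla\alpha+c\ip{\extd c}\alpha g_S,\qquad \nabla_q\eta=\nabla_S\eta-u\tens\eta-\eta\tens u.\]
Then $\nabla_q$ is an exact quantum Levi-Civita connection for $g_q$.
\end{proposition}
\begin{proof}
The terms added to the product connection are bimodule maps and are killed by $\wedge$. So $\nabla_q$ is a torsion free bimodule connection. Its braiding is $\sigma_S$ on two angular forms and the flip otherwise. Writing $g_S=g^1\tens g^2$, with summation understood, we find
\begin{align*}
\nabla_qg_N&=c\,(g_S\tens\extd c+g^1\tens\extd c\tens g^2),\\
\nabla_q(c^2g_S)&=2c\,\extd c\tens g_S-c\,(\extd c\tens g_S+g^1\tens\extd c\tens g^2)\\
&\quad-c\,(\extd c\tens g_S+\sigma_S(g_S)\tens\extd c).
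\end{align*}
The sum is $c\,(g_S-\sigma_S(g_S))\tens\extd c=0$.
\end{proof}

This calculus is associative and has the classical dimension four. By contrast, the exact fuzzy sphere models of \cite{AM} have an extra cotangent direction.

\section{Conclusions}

At semiclassical order, the quantisations of a metric are the solutions of the linear equation \eqref{master}. For a generic spherically symmetric metric we found all of them. They are the Podle\'s spheres at each classical $t,r$, with the fuzzy sphere of \cite{FM} as the rotationally invariant member. For Schwarzschild--(anti-)de Sitter the only addition is the twist $\del_t\wedge n^iX_i$. In both cases, the nonassociativity that accompanies rotational invariance can be avoided by passing to the standard Podle\'s sphere.

Some questions remain. The polynomial $\Pi$ in Theorem~\ref{main} is obtained by a dimension count, and we have not written it out except for the factors \eqref{gen0} that govern invariant brackets. Other special metrics, such as Reissner--Nordstr\"om or static stars, are reduced by Lemma~\ref{modes} to linear systems on a surface, which we have not solved. Since Theorem~\ref{lin} assumes no symmetry, it would also be natural to use it to decide whether the Kerr metric admits anything other than multiples of $\del_t\wedge\del_\phi$.

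\end{document}
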